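\documentclass[11pt]{amsart}
\title{Counting Weierstrass points on double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qu}[thm]{Question}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\begin{abstract}
We prove that a curve of genus $g$ that is a double cover of a curve of genus $\gamma \geq 1$ has at least $g^2/(48\gamma)$ distinct Weierstrass points. It has at most $6\gamma g^2$, so this determines the order of growth for each fixed $\gamma$; the earlier lower bounds were linear in $g$. Using Castelnuovo's genus bound, we deduce an inequality for all non-hyperelliptic curves: a single point of nearly hyperelliptic weight forces the number of Weierstrass points to be much larger than $g$.
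\end{abstract}

\maketitle

\section{Introduction} \label{s_intro}

Let $C$ be a smooth curve of genus $g \geq 2$. A point $p \in C$ with Weierstrass gaps $b_1 < \cdots < b_g$ has \emph{weight} $w(p) = \sum (b_i - i)$, and is a \emph{Weierstrass point} if $w(p) > 0$. Write $N(C)$ for the number of distinct Weierstrass points. Hurwitz \cite{hurwitz} proved that the weights add up to $g^3-g$ and that none exceeds $\binom{g}{2}$, so that
\begin{equation} \label{eq_hurwitz}
2g+2 \leq N(C) \leq g^3-g.
\end{equation}
Equality holds on the left exactly when $C$ is hyperelliptic. This leaves the problem of how few Weierstrass points a non-hyperelliptic curve can have.

The natural candidates for a small value of $N(C)$ are the curves with the heaviest points. Kato \cite{kato} showed that for $g \geq 10$ the largest weight on a non-hyperelliptic curve is $\frac12(g^2-5g+10)$, a value attained on double covers of elliptic curves. More generally, by work of Garcia \cite{garcia} and Torres \cite{torres94}, the weights closest to $\binom{g}{2}$ occur at the ramification points of double covers of curves of small genus $\gamma$. On such a cover, fewer than $2g$ points account for all but $O(\gamma g^2)$ of the total weight. We determine, for fixed $\gamma$, the order of magnitude of $N(C)$ on all of these curves.

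\begin{thm} \label{t_cover}
Let $C$ be a curve of genus $g \geq 2$ that is a double cover of a curve of genus $\gamma \geq 1$. Then
$$
\frac{g^2}{48 \gamma} \leq N(C) \leq 6 \gamma g^2.
$$
If $\gamma = 1$, then moreover $N(C) > \frac13 g^2 - 4g$.
\end{thm}

No generality is assumed of the base curve or the branch points. The upper bound is elementary, and the content of the theorem is the lower bound. It has the following consequence, in which no covering is assumed.

\begin{thm} \label{t_weight}
For every non-hyperelliptic curve $C$ of genus $g \geq 3$ and every point $p \in C$,
$$
N(C) \cdot \left( \binom{g}{2} - w(p) \right) \geq \frac{g^3}{48}.
$$
\end{thm}

Hurwitz's formula shows that if all weights are small, then there are many Weierstrass points. Theorem \ref{t_weight} says that the same is true if some weight is very large. For instance, a curve attaining Kato's maximum has on the order of $g^2$ Weierstrass points, although dividing $g^3-g$ by that maximum gives only $2g + O(1)$. The inequality is sharp up to the value of the constant (Remark \ref{r_sharp}).

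Lower bounds on $N(C)$ were used by Pflaum \cite{pflaum} to recover a canonical curve from its Weierstrass points. The closest earlier result we know is due to Torres \cite{torres97}, who verified Pflaum's condition, a bound linear in $g$, for double covers of large genus. His method is to bound the weight of each point separately. Such a method cannot give more than a linear bound even for $\gamma = 1$: the unramified points have total weight less than $6g^2$, and one of them can have weight at least $g-1$ (Example \ref{e_heavy}).

We bound the heavy points collectively instead. If a differential vanishes to high order at $p$, then so do its products with all sections of a line bundle pulled back from the base. The Pl\"ucker formula for the resulting larger linear series shows that, asymptotically, the heavy unramified points carry at most two thirds of the weight of all the unramified points; see Theorem \ref{t_main} and Corollary \ref{c_light}. The remaining third must be spread over many points. The device of multiplying by an auxiliary space of sections before taking a Wronskian is due to Osgood \cite{osgood} and Steinmetz \cite{steinmetz}, in Diophantine approximation and Nevanlinna theory.

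These results do not solve the general problem. We do not determine the order of the minimum of $N(C)$ over all non-hyperelliptic curves, nor show that it is superlinear in $g$. Theorem \ref{t_cover} gives a superlinear bound only when $\gamma = o(g)$. We return to this in Section \ref{s_large}.

\section*{Conventions}

All curves are smooth, connected and projective over $\CC$. The canonical bundle of a curve $X$ is denoted $K_X$. For a real number $x$, we write $x_+ = \max(x,0)$.

\section{Weights of linear series} \label{s_series}

Let $L$ be a line bundle of degree $d$ on a curve $X$, and let $V \subseteq H^0(X,L)$ be a subspace of dimension $n \geq 1$.

\begin{defn}
The orders of vanishing at $p \in X$ of the nonzero elements of $V$ are denoted $a_0(V,p) < \cdots < a_{n-1}(V,p)$. The \emph{weight} of $V$ at $p$ is
$$
w(V,p) = \sum_{i=0}^{n-1} \left( a_i(V,p) - i \right).
$$
When $V = H^0(X,L)$ we write $a_i(L,p)$ and $w(L,p)$.
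\end{defn}

The terms of this sum are nonnegative and nondecreasing in $i$. The Pl\"ucker formula (see \cite[Chapter I, Exercises C]{ACGH}) states that
\begin{equation} \label{eq_plucker}
\sum_{p \in X} w(V,p) = n \left( d + (n-1)(g(X)-1) \right).
\end{equation}
If $W \subseteq V$ has dimension $s$, then its vanishing orders form a subset of those of $V$, and therefore
\begin{equation} \label{eq_interlace}
a_j(V,p) \leq a_j(W,p) \leq a_{n-s+j}(V,p) \qquad (0 \leq j < s).
\end{equation}

On a curve $C$ of genus $g \geq 2$, the gaps at $p$ are the numbers $a_i(K_C,p)+1$, so $w(p) = w(K_C,p)$. We denote the largest term of this weight by
$$
t(p) = a_{g-1}(K_C,p) - (g-1) = b_g - g.
$$

\begin{lemma} \label{l_multiply}
Let $A$ be a line bundle of degree $a \geq 1$ on $C$, with $h^0(C,A) \geq s \geq 1$. Then
$$
\sum_{p \in C} w(K_C \otimes A,p) = (g-1+a)^2 g,
$$
and for every $p \in C$,
$$
w(K_C \otimes A,p) \geq s \left( t(p) - a + s \right)_+.
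$$
\end{lemma}
\begin{proof}
The bundle $K_C \otimes A$ has $n = g-1+a$ independent sections and degree $n+g-1$. So the right side of (\ref{eq_plucker}) is $n^2g$.

Choose a holomorphic differential $\omega$ vanishing to order $g-1+t(p)$ at $p$. Let $W \subseteq H^0(C,K_C \otimes A)$ be the product of $\omega$ with an $s$-dimensional subspace of $H^0(C,A)$. Then $a_j(W,p) \geq g-1+t(p)+j$ for $0 \leq j < s$. By (\ref{eq_interlace}),
$$
a_{n-s+j}(K_C \otimes A,p) - (n-s+j) \geq t(p) - a + s.
$$
Add these $s$ inequalities, and recall that all terms of the weight are nonnegative.
\end{proof}

On the base of the cover we will need only a rough estimate, whose useful feature is that it does not depend on the degree.

\begin{lemma} \label{l_base}
Let $Y$ be a curve of genus $\gamma \geq 1$, and let $L$ be either $K_Y$ or a line bundle of degree $d \geq 2\gamma-1$. Then $w(L,y) \leq \gamma^2$ for all $y \in Y$.
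\end{lemma}
\begin{proof}
If $L = K_Y$, the weight has $\gamma$ terms, each at most $(2\gamma-2)-(\gamma-1)$.

Otherwise $h^0(Y,L) = d-\gamma+1$, and no section vanishes to order greater than $d$, so each term is at most $\gamma$. For $0 \leq i \leq d-2\gamma$, both $L(-iy)$ and $L(-(i+1)y)$ are non-special, so $i$ is a vanishing order. Hence the first $d-2\gamma+1$ terms are zero, and only $\gamma$ terms remain.
\end{proof}

\section{Analysis at the ramification points} \label{s_ramified}

In this section and the next, fix a ramified double cover $\pi: C \rightarrow Y$, where $C$ has genus $g \geq 2$ and $Y$ has genus $\gamma \geq 1$. Let $R$ be the set of ramification points, and let $U = C \setminus R$. By the Riemann--Hurwitz formula, $R$ has $2e$ elements, where
$$
e = g+1-2\gamma.
$$
Since $e \geq 1$, we have $2\gamma \leq g$.

Recall the standard description of such a cover. There is a line bundle $\eta$ of degree $e$ on $Y$, and a section $\rho$ of $\pi^*\eta$ whose divisor is $R$, such that $\pi_* \cO_C = \cO_Y \oplus \eta^{-1}$ and $K_C \cong \pi^*(K_Y \otimes \eta)$. For any line bundle $M$ on $Y$, the projection formula gives
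\begin{equation} \label{eq_split}
H^0(C,K_C \otimes \pi^*M) = \pi^* H^0(Y,K_Y \otimes \eta \otimes M) \oplus \rho \cdot \pi^* H^0(Y,K_Y \otimes M).
\end{equation}

The following computation is well known when $M$ is trivial (cf. \cite{garcia,torres94}).

\begin{lemma} \label{l_ramified}
Suppose that $M$ is trivial or has positive degree. Let $L_0 = K_Y \otimes \eta \otimes M$ and $L_1 = K_Y \otimes M$, and let $n_i = h^0(Y,L_i)$. If $p \in R$ and $y = \pi(p)$, then
$$
w(K_C \otimes \pi^*M,p) = \binom{n_0-n_1}{2} + 2w(L_0,y) + 2w(L_1,y).
$$
Here $n_0 - n_1$ equals $e-1$ if $M$ is trivial, and $e$ if $\deg M > 0$.
\end{lemma}
\begin{proof}
The two summands of (\ref{eq_split}) have vanishing orders $2a_i(L_0,y)$ and $2a_j(L_1,y)+1$ at $p$. These $n_0+n_1$ integers are distinct, so they are all of the vanishing orders. Their sum is
$$
n_0(n_0-1) + n_1^2 + 2w(L_0,y) + 2w(L_1,y).
$$
Subtracting $\binom{n_0+n_1}{2}$ gives the formula. By Riemann--Roch, $n_0 = \gamma-1+e+\deg M$, while $n_1$ is $\gamma$ if $M$ is trivial and $\gamma-1+\deg M$ otherwise.
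\end{proof}

We can now estimate the weight that is left for the unramified points.

\begin{cor} \label{c_total}
The total weight of the unramified points satisfies
$$
6\gamma g^2 - 20 \gamma^2 g \leq \sum_{p \in U} w(p) \leq 6 \gamma g^2 - 8 \gamma^2 g.
$$
\end{cor}
\begin{proof}
Let $h = e-1 = g-2\gamma$. By Lemmas \ref{l_base} and \ref{l_ramified},
\begin{equation} \label{eq_ramWeight}
\binom{h}{2} \leq w(p) \leq \binom{h}{2} + 4\gamma^2 \qquad \mbox{for all } p \in R.
\end{equation}
Now $2e\binom{h}{2} = h^3-h$. Hence the sum in question lies between $T - 8e\gamma^2$ and $T$, where
\begin{equation} \label{eq_T}
T = (g^3-g) - (h^3-h) = 6\gamma g^2 - 12\gamma^2 g + 8\gamma^3 - 2\gamma.
\end{equation}
The result follows since $e \leq g$ and $0 \leq 8\gamma^3 - 2\gamma \leq 4\gamma^2 g$.
\end{proof}

\begin{cor} \label{c_auxTotal}
If $M$ has degree $\mu \geq 1$, then
\begin{align*}
\sum_{p \in U} w(K_C \otimes \pi^*M,p) &\leq (g-1+2\mu)^2 g - e^2(e-1)\\
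&\leq (4\mu+6\gamma) g^2 + 4\mu^2 g.
\end{align*}
\end{cor}
\begin{proof}
By Lemma \ref{l_multiply}, the sum over all of $C$ is $(g-1+2\mu)^2g$. By Lemma \ref{l_ramified}, each of the $2e$ points of $R$ contributes at least $\binom{e}{2}$. This gives the first inequality. For the second, replace $g-1+2\mu$ by $g+2\mu$, and use $e^2(e-1) \geq (g-2\gamma)^3 \geq g^3 - 6\gamma g^2$.
\end{proof}

\section{Analysis at the unramified points} \label{s_unramified}

The weight of an unramified point is not bounded in terms of $\gamma$.

\begin{eg} \label{e_heavy}
Let $Y$ be an elliptic curve, $y \in Y$, and $\eta = \cO_Y((g-1)y)$ with $g \geq 3$. Choose $u \in H^0(Y,\eta)$ not vanishing at $y$, and $v \in H^0(Y,\eta^{2})$ with divisor $(2g-2)y$. The pencil spanned by $u^2$ and $v$ has no base points, so after rescaling $v$ we may assume that $u^2+v$ has simple zeros. The double cover $\rho^2 = u^2+v$ is then a smooth curve of genus $g$, unramified over $y$. On it, $(\rho-u)(\rho+u) = v$. So the section $\rho - u$ of $K_C \cong \pi^*\eta$ vanishes to order $2g-2$ at one of the two points over $y$, and this point has weight at least $g-1$.
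\end{eg}

The weight is, however, controlled by the last gap.

\begin{lemma} \label{l_thin}
For all $p \in U$, $w(p) \leq \gamma \left( t(p) + \gamma \right)$.
\end{lemma}
\begin{proof}
Let $W = \pi^*H^0(Y,K_Y \otimes \eta)$, a subspace of $H^0(C,K_C)$ of dimension $g-\gamma$. Since $\pi$ is unramified at $p$, the vanishing orders of $W$ at $p$ are those of $K_Y \otimes \eta$ at $\pi(p)$. So $w(W,p) \leq \gamma^2$ by Lemma \ref{l_base}. By the first inequality in (\ref{eq_interlace}), the first $g-\gamma$ terms of $w(K_C,p)$ add up to at most $w(W,p)$. Each of the other $\gamma$ terms is at most $t(p)$.
\end{proof}

The next statement is our main estimate.

\begin{thm} \label{t_main}
For every integer $\mu \geq 2\gamma$,
$$
\sum_{p \in U} \left( w(p) - \gamma(\mu+2\gamma) \right)_+ \leq \gamma \cdot \frac{(4\mu+6\gamma)g^2 + 4\mu^2 g}{\mu-\gamma}.
$$
\end{thm}
\begin{proof}
Choose any line bundle $M$ of degree $\mu$ on $Y$. It has $\mu-\gamma+1$ independent sections. Apply Lemma \ref{l_multiply} with $A = \pi^*M$, $a = 2\mu$, and $s = \mu-\gamma$. This gives
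$$
w(K_C \otimes \pi^*M,p) \geq (\mu-\gamma) \left( t(p) - \mu - \gamma \right)_+.
$$
Together with Lemma \ref{l_thin}, it shows that for $p \in U$,
$$
\left( w(p) - \gamma(\mu+2\gamma) \right)_+ \leq \gamma \left( t(p) - \mu - \gamma \right)_+ \leq \frac{\gamma}{\mu-\gamma}\, w(K_C \otimes \pi^*M,p).
$$
Sum over $U$ and apply Corollary \ref{c_auxTotal}.
\end{proof}

When $\mu$ is large compared to $\gamma$ and small compared to $g$, the right side is close to $4\gamma g^2$. The total weight on $U$ is close to $6\gamma g^2$. The difference must be made up by points of small weight.

\begin{cor} \label{c_light}
For each $\gamma \geq 1$ and $\varepsilon > 0$ there are constants $B$ and $g_0$ with the following property. On any double cover of genus $g \geq g_0$ of a curve of genus $\gamma$, the unramified points of weight at most $B$ have total weight at least $(2-\varepsilon)\gamma g^2$.
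\end{cor}
\begin{proof}
For $g \geq 2\gamma$ the cover is ramified. Choose $\mu \geq 2\gamma$, and then $B > B_0 = \gamma(\mu+2\gamma)$, so large that
$$
\frac{B}{B-B_0} \cdot \frac{4\mu+6\gamma}{\mu-\gamma} \leq 4 + \frac{\varepsilon}{2}.
$$
If $w(p) > B$, then $w(p) \leq \frac{B}{B-B_0}(w(p)-B_0)$. By Theorem \ref{t_main}, the points of $U$ of weight greater than $B$ have total weight at most $(4+\frac{\varepsilon}{2})\gamma g^2 + O(g)$, where the implied constant depends only on $\gamma$ and $\varepsilon$. Now subtract this from the lower bound in Corollary \ref{c_total}.
\end{proof}

\section{The number of Weierstrass points} \label{s_count}

To obtain explicit bounds, it remains to choose $\mu$.

\begin{proof}[Proof of Theorem \ref{t_cover}]
If the cover is unramified, then $g = 2\gamma-1$ with $\gamma \geq 2$, and both inequalities follow from (\ref{eq_hurwitz}). So assume that it is ramified, and use the notation of Section \ref{s_ramified}. Let $N_U$ be the number of Weierstrass points in $U$.

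By Corollary \ref{c_total},
$$
N(C) \leq 2e + 6\gamma g^2 - 8\gamma^2 g \leq 6\gamma g^2.
$$

For the lower bound, take $\mu = 11\gamma$ in Theorem \ref{t_main}. This gives
$$
\sum_{p \in U} \left( w(p) - 13\gamma^2 \right)_+ \leq 5\gamma g^2 + 49 \gamma^2 g.
$$
Only $N_U$ points of $U$ have nonzero weight, so by Corollary \ref{c_total},
$$
6\gamma g^2 - 20\gamma^2 g \leq \sum_{p \in U} w(p) \leq 13\gamma^2 N_U + 5\gamma g^2 + 49\gamma^2 g.
$$
Rearranging,
\begin{equation} \label{eq_NU}
g^2 \leq 13 \gamma N_U + 69 \gamma g.
\end{equation}
We have $N_U \leq N(C)$, and $g \leq \frac12 N(C)$ by (\ref{eq_hurwitz}). Therefore $g^2 \leq 48\gamma N(C)$.

Now suppose that $\gamma = 1$. We may assume that $g \geq 4$, since otherwise the claimed bound is negative. Take $M$ of degree $2$. Lemma \ref{l_multiply} with $a = 4$ and $s = 2$, and the first inequality of Corollary \ref{c_auxTotal}, give
$$
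2 \sum_{p \in U} \left( t(p)-2 \right)_+ \leq (g+3)^2 g - (g-1)^2(g-2) = 10g^2 + 4g + 2.
$$
Since $K_Y$ is trivial, Lemmas \ref{l_base} and \ref{l_ramified} show that $w(p) \leq \binom{g-2}{2} + 2$ at each of the $2g-2$ points of $R$. The quantity $T$ in (\ref{eq_T}) is $6(g-1)^2$, so
$$
\sum_{p \in U} w(p) \geq 6(g-1)^2 - 4(g-1) = 6g^2 - 16g + 10.
$$
By Lemma \ref{l_thin}, $w(p) \leq (t(p)-2)_+ + 3$ for $p \in U$. It follows that $3N_U \geq g^2 - 18g + 9$. As $g \geq 4$, all points of $R$ are Weierstrass points by (\ref{eq_ramWeight}). Hence $3N(C) \geq g^2 - 12g + 3$.
\end{proof}

\begin{rem}
When $\gamma = o(g)$, inequality (\ref{eq_NU}) allows the constant $48$ in Theorem \ref{t_cover} to be replaced by $13+o(1)$. We have not tried to optimize these constants.
\end{rem}

\section{Points of large weight} \label{s_large}

We now let $C$ be any non-hyperelliptic curve of genus $g \geq 3$, and fix a point $p \in C$. Let $m_1 < m_2 < \cdots$ be the positive elements of the Weierstrass semigroup of $p$. The gaps and $m_1, \cdots, m_g$ together make up $\{1,2,\cdots,2g\}$, so
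\begin{equation} \label{eq_defect}
\binom{g}{2} - w(p) = \sum_{r=1}^{g} (m_r - 2r).
\end{equation}
Each term is nonnegative. This follows from Clifford's theorem if the divisor $m_r \cdot p$ is special, and otherwise $m_r = g+r$.

Castelnuovo's bound \cite[\S III.2]{ACGH} states that if $C$ maps birationally onto a non-degenerate curve of degree $d$ in $\PP^r$, where $r \geq 2$, and $q,\varepsilon$ are the quotient and remainder of $d-1$ on division by $r-1$, then $g \leq \binom{q}{2}(r-1) + q\varepsilon$. In particular, $d \leq 3r-2$ implies $g \leq 3r-3$. The use of this bound to detect a double cover from a Weierstrass semigroup is due to Torres \cite{torres94}. We include the short argument in the form we need.

\begin{lemma} \label{l_detect}
Suppose that $m_r \leq 3r-2$ for some $r \geq 2$ with $3r-3 < g$. Then $C$ is a double cover, ramified at $p$, of a curve of genus $\gamma$ with $1 \leq \gamma < \frac16 g$.
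\end{lemma}
\begin{proof}
The series $|m_r \cdot p|$ has dimension $r$ and no base points. By Castelnuovo's bound, the map it defines is not birational. Let $Y$ be the normalization of its image, and let $k \geq 2$ be the degree of $\pi: C \rightarrow Y$. The image is non-degenerate in $\PP^r$, so its degree $m_r/k$ is at least $r$. Thus $k=2$.

The divisor $m_r \cdot p$ is the pullback of a hyperplane section, so $p$ is the only point of its fiber, and $\pi$ is ramified there. The divisor $\frac12 m_r \cdot \pi(p)$ moves in a series of dimension $r$ and has degree less than $2r$. It is therefore non-special by Clifford's theorem, and the genus of $Y$ is $\gamma = \frac12 m_r - r$. Hence $6\gamma \leq 3r-6 < g$. Finally, $\gamma \geq 1$ because $C$ is not hyperelliptic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_weight}]
Let $\delta = \binom{g}{2} - w(p)$. Suppose first that the hypothesis of Lemma \ref{l_detect} holds. Then by (\ref{eq_ramWeight}),
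$$
\delta \geq \binom{g}{2} - \binom{g-2\gamma}{2} - 4\gamma^2 = \gamma(2g - 6\gamma - 1) \geq \gamma g.
$$
Multiplying by the lower bound in Theorem \ref{t_cover} gives $N(C) \cdot \delta \geq g^3/48$.

Otherwise, $m_r - 2r \geq r-1$ for $2 \leq r \leq \lceil g/3 \rceil$. Also $m_1 \geq 3$, since $C$ is not hyperelliptic. By (\ref{eq_defect}),
$$
\delta \geq 1 + \binom{\lceil g/3 \rceil}{2} \geq 1 + \frac{g^2}{18} - \frac{g}{6} = \frac{g^2}{24} + \frac{(g-6)^2}{72} + \frac12.
$$
In this case (\ref{eq_hurwitz}) already gives $N(C) \cdot \delta \geq g^3/12$.
\end{proof}

\begin{rem} \label{r_sharp}
Let $p$ be a ramification point on a double cover of an elliptic curve, with $g \geq 4$; such a cover is not hyperelliptic. Then $\delta \leq 2g-3$ by (\ref{eq_ramWeight}), and $N(C) \leq 6g^2$. So the left side in Theorem \ref{t_weight} is less than $12g^3$, and only the constant in that theorem can be improved.
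\end{rem}

The proof of Theorem \ref{t_main} depends on two features of a double cover with $\gamma$ small. The ramification points absorb the leading term $g^3$ of the Pl\"ucker formula, and all but $\gamma$ of the vanishing orders of $K_C$ at an unramified point are close to their generic values. Neither is available on an arbitrary curve, or even on a trigonal one. Double covers of elliptic curves show that the minimum of $N(C)$ over non-hyperelliptic curves is at most $6g^2$, and Theorem \ref{t_cover} shows that no choice of branch points lowers this order of growth. We do not know whether other curves can.

\begin{qu}
Is there a constant $c > 0$ such that every non-hyperelliptic curve of genus $g$ has at least $cg^2$ distinct Weierstrass points?
\end{qu}

\end{document}
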